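\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\opt}{\mathrm{OPT}}

\title{Avoiding server saturation\\ when tasks arrive in random order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online load balancing on $m$ unrelated servers. An arbitrary set of tasks arrives in uniformly random order, each task must be dispatched on arrival, and the goal is to minimize the maximum load. Im, Kumar, Li, Petety and Purohit placed the optimal competitive ratio between $\Omega(\sqrt{\log m})$ and $O(\log m/\log\log m)$. We prove that the lower bound has the correct exponent, by giving a policy with ratio $O(\sqrt{\log m}\,(\log\log m)^{5/2})$. For unit tasks with arbitrary compatibility constraints we obtain $O(\sqrt{\log m\log\log m})$, and for graph balancing we prove that the optimal ratio is $\Theta(\sqrt{\log m})$. The policies protect servers with skewed neighborhoods through a capacity constraint, and send the few tasks that these servers reject to a shortest queue. The rejections are strongly dependent. We handle this by coupling a system where a given task is rejected with a typical system, and then removing the saturated servers of the latter.
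\end{abstract}

\section{Introduction}

In a large computing system, the time needed to execute a task depends on the server, and many servers cannot execute it at all. A dispatcher must choose a server without knowing which ones will be needed by later tasks. A standard measure of the resulting loss is the competitive ratio, which compares the maximum load with that of the best assignment in hindsight. If the order of arrival is adversarial, then the optimal ratio for $m$ servers is $\Theta(\log m)$; see \cite{anr,aafpw}.

In this paper the tasks are still arbitrary, but their order is uniformly random. Im, Kumar, Li, Petety and Purohit \cite{iklpp} proved that the ratio $O(\log m/\log\log m)$ can then be achieved, and that no policy has ratio $o(\sqrt{\log m})$. Their lower bound already holds for graph balancing, where tasks have unit size and two compatible servers. To the best of our knowledge, the nearly quadratic gap between these bounds has remained open, even in that special case. We close it for graph balancing, and we close it up to a power of $\log\log m$ in general.

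A related work is the study of skewed neighborhoods by Goldsztajn, Borst and van Leeuwaarden \cite{gbl}. They showed that the Join the Shortest Queue (JSQ) policy saturates any server that is compatible with many inflexible task types. Their argument has three parts. A server can only absorb a bounded flow, so each of $t$ exchangeable sources uses it with probability $O(1/t)$. Removing the saturated servers leaves a network with small degrees. Finally, JSQ admits monotone couplings that carry estimates from one network to another. We also use the monotonicity of JSQ, and the first two parts have analogs in our analysis of a policy under which no server saturates. The model here is different, so we prove the versions that we need.

\subsection{Overview of the main result}

We first treat unit tasks that can be matched to distinct servers, and then reduce the general problem to this case.

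\subsubsection*{Matchable networks}

Let $K$ be close to $\sqrt{\log m}$. If JSQ only receives a random fraction $e^{-K}$ of the tasks, then the mean number of servers with at least $\ell$ tasks decreases by a factor of about $e^{-K}$ each time that $\ell$ increases by one. The maximum load is therefore $O(\log m/K)$. This takes care of the earliest arrivals.

For each later task we compute a balanced fractional assignment of all the tasks seen so far, and we sample a server from it. The first $t$ tasks are exchangeable and each server has bounded fractional load. Hence, the $t$th task picks any given server with probability $O(1/t)$, no matter how skewed its neighborhood is. Servers accept $O(K)$ tasks and reject the rest, so a given task is rejected with probability at most $e^{-K}$. The rejected tasks are dispatched using JSQ.

The difficulty is that the rejected tasks are not an independent sample. A full server rejects all further tasks, and these could be precisely the tasks whose alternatives are congested. We show that a system in which a given task is rejected can be obtained from a typical system by moving $O(K)$ tasks. Two monotone couplings then imply that only polylogarithmically many servers have larger loads in the former system. Thus, once the saturated servers of the typical system are removed, every task that sees only long queues has few compatible servers left. This allows us to count the tasks that could be affected, and to recover the factor $e^{-K}$ once every $O(\log\log m)$ levels.

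\subsubsection*{General networks}

We split each server into slots, each meant for tasks of a given size. There are only $O(\log\log m)$ classes of relatively large sizes, and we can afford to give each of them the full capacity of the server. The capacity for smaller sizes must be shared, and we learn the shares from past arrivals. A concentration inequality for matroid ranks shows that the next batch of tasks can be matched to the resulting slots.

\subsection{Related work}

If all the tasks are small compared with the optimal load, then random order permits a ratio close to one \cite{gm,molinaro}. The problem considered here is therefore driven by large tasks. The classical example is the two-choice process of \cite{abku}, which corresponds to uniformly random edges of a complete graph. Bansal, Prabhu, Singla and Sundaram \cite{bpss} recently obtained the ratio $O(\log\log m)$ for edges drawn independently from any graph that is known in advance, using a notion of skewness to set thresholds. They also showed that JSQ alone can have ratio $\Omega(\log m/(\log\log m)^2)$ in that model. In our setting nothing is known about the network, and the lower bound of \cite{iklpp} excludes a doubly logarithmic ratio. For queueing results that build on \cite{gbl}, see \cite{gf}.

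Several ingredients of our policies are known. Solving the offline problem on the tasks seen so far, and analyzing the result backwards in time, is the method of \cite{krtv}. Fractional assignments given by one weight per server appear in \cite{azm,llmv,lx}. The last two papers also round such assignments by passing the overflow of each server to a worst-case algorithm. Coupled sampling through exponential clocks is used in \cite{bns}. The monotonicity of JSQ is classical; see \cite[Section 7]{gbl} and \cite{okechukwu} for recent uses. Our contribution is the analysis of the dependent overflow in Sections \ref{sub:cost}--\ref{sub:removal} and \ref{sec:graphs}, together with the reduction in Section \ref{sec:proof}.

\subsection{Organization of the paper}

Section \ref{sec:model} defines the model and Section \ref{sec:main} states the results. Section \ref{sec:tools} collects some elementary tools. We analyze matchable networks in Section \ref{sec:matchable}, general networks in Section \ref{sec:proof} and graph balancing in Section \ref{sec:graphs}. Two auxiliary lemmas are proved in Appendix \ref{app:proofs}.

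\section{Model description}
\label{sec:model}

A network consists of a set $S$ of $m$ servers, a set $J$ of $n$ tasks and sizes $p(j,u)\in(0,\infty]$. The servers compatible with task $j$ form the nonempty set
\[
\calN(j):=\{u\in S: p(j,u)<\infty\}.
\]
We let $p(j):=\min_u p(j,u)$, and we call a server attaining this minimum a fastest server for $j$. The load of a server is the total size of the tasks assigned to it, and the makespan is the maximum load. The least makespan of an assignment of $A\subset J$ is denoted by $\opt(A)$, and $\opt:=\opt(J)$. Note that
\begin{equation}
\label{eq:volume}
\sum_{j\in J}p(j)\leq m\,\opt.
\end{equation}

The tasks arrive in uniformly random order, and $J_t$ denotes the set of the first $t$ tasks. A policy knows $m$ and $n$ and may be randomized. It learns the sizes of a task upon arrival, and must then assign the task irrevocably. The policy is $\rho$-competitive on a class of networks if its mean makespan is at most $\rho\,\opt$ for every network in the class. We impose no restriction on running time.

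\begin{definition}
A network is \emph{unit} if all the finite sizes equal one. A unit network is \emph{matchable} if there exists an injective $\sigma:J\to S$ with $\sigma(j)\in\calN(j)$ for all $j$. It is \emph{given by a graph} if $|\calN(j)|\leq2$ for all $j$.
\end{definition}

In a unit network, JSQ starts with empty servers and sends each task to a compatible server of minimum load. Ties are broken using a fixed order on $S$.

For each $A\subset J$ we fix an optimal assignment $\sigma_A$ that does not depend on the order of arrival or on the tasks outside $A$. A policy can ensure this by giving the tasks independent uniform labels and breaking ties by label; we condition on these labels. Logarithms are natural unless a base is shown, and all implicit constants are absolute.

\section{Main result}
\label{sec:main}

The following theorem covers arbitrary sizes and compatibility constraints.

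\begin{theorem}
\label{the:main}
There exists a policy that is $O\big(\sqrt{\log m}\,(\log\log m)^{5/2}\big)$-competitive on all the networks with $m$ servers.
\end{theorem}

The bound improves for unit networks, where the policies need not know $n$.

\begin{theorem}
\label{the:unit}
There exists a policy that is $O\big(\sqrt{\log m\log\log m}\big)$-competitive on all the unit networks with $m$ servers.
\end{theorem}

\begin{theorem}
\label{the:graphs}
There exists a policy that is $O\big(\sqrt{\log m}\big)$-competitive on all the networks with $m$ servers that are given by graphs.
\end{theorem}

It is proved in \cite{iklpp} that every policy has ratio $\Omega(\sqrt{\log m})$ on the networks given by graphs. Combining this with the above theorems gives the next corollary.

\begin{corollary}
Under random-order arrivals, the optimal competitive ratio is $\Theta(\sqrt{\log m})$ for graph balancing and $(\log m)^{1/2+o(1)}$ for unrelated servers.
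\end{corollary}

\begin{remark}
The upper bounds also hold, with $\opt$ replaced by its mean, when the tasks are drawn independently from an unknown distribution. Indeed, the order is then uniform given the multiset of tasks.
\end{remark}

We do not know whether the powers of $\log\log m$ in Theorems \ref{the:main} and \ref{the:unit} can be removed. In the proofs we assume that $m$ exceeds a large absolute constant. This is no loss of generality, because using fastest servers is $m$-competitive by \eqref{eq:volume}.

\section{Some useful properties}
\label{sec:tools}

We often reveal the order backwards, from position $n$ down to position $1$. Once the positions after $t$ have been revealed, the set $J_t$ is known and the task in position $t$ is uniform in $J_t$. The following standard bound will be used in both directions of time.

\begin{lemma}
\label{lem:tail}
Let $Z_1,Z_2,\dots\in[0,1]$ be adapted to a filtration $(\calF_i)$ and let $z>0$. With probability at least $1-e^{-z}$,
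\[
\sum_{i\leq k}Z_i<2\sum_{i\leq k}E[Z_i\mid\calF_{i-1}]+z\quad\text{for all}\quad k.
\]
\end{lemma}

\begin{proof}
Since $e^x\leq1+2x$ on $[0,1]$, the exponential of $\sum_{i\leq k}(Z_i-2E[Z_i\mid\calF_{i-1}])$ is a nonnegative supermartingale. The maximal inequality gives the claim.
\end{proof}

The next lemma is the counterpart of the arrival rate decrease in \cite[Section 7]{gbl}.

\begin{lemma}
\label{lem:monotone}
Let $x$ be the load vector produced by JSQ on a sequence of unit tasks, and let $z$ be the vector produced after deleting $k$ of the tasks. Then $z\leq x$, and thus the two vectors differ at no more than $k$ servers.
\end{lemma}

\begin{proof}
We check that $z\leq x$ is preserved by each task; this is clear for deleted tasks. A common task could only break the inequality by going to $u$ under $z$ and to $v\neq u$ under $x$, with $z(u)=x(u)$. In lexicographic order this would give the contradiction
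\[
(x(v),v)<(x(u),u)=(z(u),u)<(z(v),v)\leq(x(v),v).
\]
The last claim holds because the final entries of $x-z$ add up to $k$.
\end{proof}

JSQ performs well on a short initial segment of the arrivals. Given an integer $K\geq1$, we let $n_*:=\lfloor e^{-5K}n\rfloor$ and observe that
\begin{equation}
\label{eq:harmonic}
\sum_{n_*<t\leq n}\frac1t\leq1+\log\frac{n}{n_*+1}\leq6K.
\end{equation}

\begin{lemma}
\label{lem:warmup}
Consider a unit network with at most $M$ servers and $\opt\leq c$, where $c$ is a positive integer. If $K^2\geq\log M$, then JSQ has makespan less than $cK$ on the first $n_*$ tasks with probability at least $1-M^{-3}$.
\end{lemma}

\begin{proof}
Let $\sigma:=\sigma_J$, and let $B_\ell$ be the set of servers with load at least $\ell$ after $n_*$ tasks. If task $j$ joins a server with load at least $\ell$, then $\sigma(j)$ also has load at least $\ell$ at that time. Each server is the image under $\sigma$ of at most $c$ tasks, and each of the first $n_*$ arrivals is uniform among at least $n/2$ remaining tasks. Every server in $B_{\ell+c}$ has received at least $c$ tasks while having load at least $\ell$. Hence,
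\[
c\,E|B_{\ell+c}|\leq n_*\frac{2c}{n}E|B_\ell|\leq c\,e^{-4K}E|B_\ell|.
\]
It follows that $E|B_{cK}|\leq Me^{-4K^2}\leq M^{-3}$.
\end{proof}

The last two lemmas allow us to assume that $\opt$ is roughly known and to dispose of very small tasks. Both are routine and are proved in Appendix \ref{app:proofs}.

\begin{lemma}
\label{lem:guess}
Fix $\rho\geq1$ and a class of networks with $m$ servers. Suppose that for each $\Lambda\in\{2^i:i\in\mathbb Z\}$ some policy has makespan at most $\rho\Lambda$ with probability at least $1-2/m$ whenever $\opt\leq\Lambda$. Then there exists an $O(\rho)$-competitive policy on the class.
\end{lemma}

\begin{lemma}
\label{lem:tiny}
Suppose that $\opt\leq2$ and $p(j,u)\leq\min\{m^{-2},m\,p(j)\}$ for all $j$ and $u\in\calN(j)$. Send the task $j$ in position $t$ to $\sigma_{J_t}(j)$. Then the makespan is at most $20$ with probability at least $1-1/m$.
\end{lemma}

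\section{Matchable networks}
\label{sec:matchable}

In this section the network is matchable and has at most $M$ servers, where $M$ is known and sufficiently large. In particular, $n\leq M$. We fix a matching $\sigma$, which is only used in the analysis, and we set
\[
K:=\Big\lceil\sqrt{\log M\log\log M}\Big\rceil,\quad T:=180K\quad\text{and}\quad\beta:=3\log^2M.
\]

\subsection{The policy}

For each set of tasks $A$, define the prices $y_A\in\mathbb R^S$ as the unique minimizer of the strictly convex and coercive function
\[
y\mapsto\sum_{j\in A}\log\sum_{v\in\calN(j)}e^{-y(v)}+\frac{1}{2\beta}\sum_{u\in S}y(u)^2.
\]
Setting the gradient to zero gives
\begin{equation}
\label{eq:prices}
y_A(u)=\beta\sum_{j\in A}x_A(j,u),\quad\text{where}\quad
x_A(j,u):=\frac{e^{-y_A(u)}\mathbf 1_{\{u\in\calN(j)\}}}{\sum_{v\in\calN(j)}e^{-y_A(v)}}.
\end{equation}
The fractional assignment $x_A$ is balanced, and the prices are monotone in $A$.

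\begin{lemma}
\label{lem:prices}
The following properties hold for all $A'\subset A\subset J$.
\begin{enumerate}
\item[(a)] $\sum_{j\in A}x_A(j,u)\leq4$ for every server $u$.
\item[(b)] $y_{A'}\leq y_A$ and $\sum_u[y_A(u)-y_{A'}(u)]=\beta|A\setminus A'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_k:=\{u:y_A(u)\geq3\beta+k\log M\}$. At most $|U_k|$ tasks have $\sigma(j)\in U_k$. Each of the other tasks satisfies $x_A(j,u)\leq e^{y_A(\sigma(j))-y_A(u)}\leq1/M$ for all $u\in U_{k+1}$. Summing \eqref{eq:prices} over $U_{k+1}$ and using $n\leq M$, we get
\[
3|U_{k+1}|\leq|U_k|+|U_{k+1}|.
\]
Thus, $U_k$ is empty for $k=\lfloor\log_2M\rfloor+1\leq3\log M$. Then $y_A<4\beta$, which proves (a).

For (b), let $u$ minimize $y_A-y_{A'}$. The formula for $x_A$ gives $x_A(j,u)\geq x_{A'}(j,u)$ for all $j\in A'$, so $y_A(u)\geq y_{A'}(u)$ by \eqref{eq:prices}. Hence, $y_A\geq y_{A'}$ everywhere. Finally, \eqref{eq:prices} implies that the entries of $y_A$ add up to $\beta|A|$.
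\end{proof}

Each task $j$ is given independent unit-mean exponential marks $\xi(j,u)$ for $u\in\calN(j)$. If $j$ is in position $t$, then its \emph{preferred server} is the minimizer of $\xi(j,u)e^{y_{J_t}(u)}$ over $\calN(j)$. Given the order, this server is $u$ with probability $x_{J_t}(j,u)$. The policy is as follows.
\begin{enumerate}
\item \emph{Warm-up.} Use JSQ until some server has $K$ tasks.
\item \emph{Proposals.} Offer each subsequent task to its preferred server. A server accepts the first $T$ tasks offered to it and rejects all the others.
\item \emph{Overflow.} Dispatch each rejected task immediately with a separate copy of JSQ, which only counts the rejected tasks.
\end{enumerate}

\begin{theorem}
\label{the:matchable}
The above policy does not use $n$, and has makespan $O(K)$ with probability at least $1-M^{-2}$.
\end{theorem}

The first two steps give each server at most $K+T$ tasks, so only the overflow needs to be bounded. Until the last paragraph of this section, we fix a deterministic $s\in\{n_*,\dots,n\}$ and analyze the variant where the warm-up consists of exactly the first $s$ tasks.

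A \emph{configuration} $\omega$ is an order of the tasks together with their marks. We write $X_\omega$ for the final load vector of the overflow copy of JSQ. For $F\subset J$, the configuration $\omega-F$ of $J\setminus F$ is obtained by deleting the tasks in $F$; its preferred servers are computed from the prices $y_{J_t\setminus F}$.

\begin{definition}
Two configurations $\omega$ and $\omega'$ are \emph{adjacent} if $\omega-F=\omega'-F$ for some set $F$ of $T$ tasks.
\end{definition}

\subsection{The cost of a rejection}
\label{sub:cost}

By Lemma \ref{lem:prices}(a) and exchangeability, the task in position $t$ prefers any given server with probability at most $4/t$. This is the analog of \cite[Lemma 2]{gbl}. The following proposition uses it to bound the probability of a rejection jointly with another event.

\begin{proposition}
\label{prop:cost}
Let $\calE$ and $\calE'$ be events such that every configuration adjacent to an element of $\calE$ lies in $\calE'$. Then each task $j$ satisfies
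\[
P(\calE\cap\{j\text{ is rejected}\})\leq e^{-T}P(\calE').
\]
\end{proposition}

\begin{proof}
For each $I\subset\{s+1,\dots,n\}$ of size $T$, let $A_I$ be the event that $j$ arrives after all the positions in $I$, and the tasks in these positions have the same preferred server as $j$. If $j$ is rejected, then some $A_I$ occurs.

Fix $I$ and draw a configuration $\omega$. We construct another configuration $\omega'$ by filling the positions $t=n,\dots,1$. Let $A$ be the set of the $t$ tasks that have not been placed yet.
\begin{itemize}
\item If $t\notin I$, then place the task of $A$ that comes last in $\omega$, with its marks from $\omega$.
\item If $t\in I$ and $j\in A$, then abort.
\item If $t\in I$ and $j\notin A$, then the preferred server $v$ of $j$ in $\omega'$ is already determined. Using fresh randomness, select each $k\in A$ with probability $x_A(k,v)/4$, and abort with the remaining probability; this is possible by Lemma \ref{lem:prices}(a). Place the selected task, with new marks conditioned on its preferred server being $v$.
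\end{itemize}

Given the history of the construction, the unplaced tasks are in uniform relative order in $\omega$ and have independent exponential marks. This follows by induction, since the steps with $t\in I$ do not inspect them. Therefore, each step with $t\notin I$ has the same transition law as when a random configuration is revealed backwards.

For $t\in I$, the backward revelation produces task $k$ with preferred server $v$ with probability $x_A(k,v)/t$. Our construction does so with probability $x_A(k,v)/4$, and with the same conditional law for the marks. Hence,
\[
P(\calE\cap A_I)=P(\text{no abort},\ \omega'\in\calE)\prod_{t\in I}\frac4t\leq P(\calE')\prod_{t\in I}\frac4t.
\]
The inequality holds because $\omega$ and $\omega'$ coincide after deleting the tasks placed in $I$. Summing over $I$ and using \eqref{eq:harmonic}, we obtain the factor
\[
\sum_I\prod_{t\in I}\frac4t\leq\frac{(24K)^T}{T!}\leq\left(\frac{24eK}{T}\right)^T\leq e^{-T}.\qedhere
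\]
\end{proof}

\subsection{Monotone couplings}
\label{sub:couplings}

We now show that adjacent configurations typically have almost the same overflow loads.

\begin{definition}
A configuration $\omega$ is \emph{regular} if, for every set $F$ of $T$ tasks, at most $\log^5M$ tasks of $J\setminus F$ have different preferred servers in $\omega$ and $\omega-F$.
\end{definition}

\begin{lemma}
\label{lem:regular}
The configuration is regular with probability at least $1-M^{-7}$.
\end{lemma}

\begin{proof}
Fix $F$, reveal the configuration backwards and consider position $t$. Let $A:=J_t$, $A':=J_t\setminus F$ and $\Delta:=y_A-y_{A'}$, which is nonnegative by Lemma \ref{lem:prices}(b). A task $j\in A'$ prefers $u\in\calN(j)$ under both price vectors whenever
\[
\xi(j,u)e^{y_A(u)}<\xi(j,v)e^{y_{A'}(v)}\quad\text{for all}\quad v\in\calN(j)\setminus\{u\}.
\]
These events are disjoint for distinct $u$, and have probability at least $e^{-\Delta(u)}x_{A'}(j,u)$. Hence, the two preferred servers of $j$ differ with probability at most $\sum_ux_{A'}(j,u)\Delta(u)$. By Lemma \ref{lem:prices}, the conditional probability of a difference in position $t$ is at most
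\[
\frac1t\sum_{j\in A'}\sum_{u\in S}x_{A'}(j,u)\Delta(u)\leq\frac{4\beta T}{t}.
\]
Since $T\leq\log M$ for large $M$, these bounds add up to $O(\log^4M)$. By Lemma \ref{lem:tail}, there are more than $\log^5M$ differences with probability at most $\exp(-\frac12\log^5M)$. A union bound over at most $M^T$ sets $F$ completes the proof.
\end{proof}

For the rest of the section we let $h:=\lceil3\log^5M\rceil$ and $r:=\lfloor\log_2h\rfloor+1$.

\begin{proposition}
\label{prop:stability}
If $\omega$ and $\omega'$ are regular and adjacent, then $X_{\omega'}(u)>X_\omega(u)$ for at most $h$ servers $u$.
\end{proposition}

\begin{proof}
Suppose that $\omega-F=\omega'-F$ with $|F|=T$. Let $H$ consist of $F$, the tasks with different preferred servers in $\omega$ and $\omega'$, and the tasks that belong to exactly one of the two warm-ups. Outside $F$, the warm-ups are initial segments of a common order, with lengths between $s-T$ and $s$. Thus, $|H|\leq2T+2\log^5M\leq h$.

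Delete the tasks of $H$ from the list of offers received by each server, without recomputing preferred servers. The reduced lists are the same for $\omega$ and $\omega'$. Let $R$ be the sequence of tasks rejected from the reduced lists, and let $Z$ be the load vector produced by JSQ on $R$. Deleting one offer adds no rejection and removes at most one. Therefore, $R$ is obtained from the overflow of either configuration by deleting at most $h$ tasks. By Lemma \ref{lem:monotone}, we have $Z\leq X_\omega$, and $Z$ agrees with $X_{\omega'}$ outside a set of at most $h$ servers.
\end{proof}

\subsection{Removing the saturated servers}
\label{sub:removal}

Given a configuration $\omega$ and an integer $\ell\geq0$, we regard the servers in
\[
B_\ell(\omega):=\{u:X_\omega(u)\geq\ell\}
\]
as saturated. We remove them and retain the tasks that are left with a small degree. Specifically, for each task $k\in J$ with $|\calN(k)\setminus B_\ell(\omega)|\leq h$, draw an arc from $\sigma(k)$ to every server in $\calN(k)\setminus B_\ell(\omega)$. Let $C_\ell(\omega)$ be the set of servers that can be reached from $B_\ell(\omega)$ along at most $r$ arcs; this set includes $B_\ell(\omega)$. The out-degrees are at most $h$ because $\sigma$ is injective, so
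\begin{equation}
\label{eq:closure}
|C_\ell(\omega)|\leq(h+1)^r|B_\ell(\omega)|.
\end{equation}
The point of the next lemma is that the same set $C_\ell(\omega)$ works for every $\omega'$.

\begin{lemma}
\label{lem:closure}
Suppose that $\omega$ and $\omega'$ are regular and adjacent. If $X_{\omega'}(w)\geq\ell+2r$, then $w\in C_\ell(\omega)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:stability}, the set $D:=B_\ell(\omega')\setminus B_\ell(\omega)$ has at most $h$ elements. Assume that $w\notin C_\ell(\omega)$. Starting from $U_0:=\{w\}$, we construct sets $U_0,\dots,U_r$ such that:
\begin{enumerate}
\item[(i)] $|U_i|=2^i$,
\item[(ii)] $X_{\omega'}(u)\geq\ell+2(r-i)$ for all $u\in U_i$,
\item[(iii)] $w$ can be reached from each $u\in U_i$ along $i$ arcs.
\end{enumerate}
Property (iii) implies that $U_i$ is disjoint from $B_\ell(\omega)$, and then (ii) gives $U_i\subset D$.

Suppose that $U_i$ has been constructed with $i<r$. For each $u\in U_i$, take the two tasks that raised its overflow load in $\omega'$ to $\ell+2(r-i)-1$ and to $\ell+2(r-i)$. If $k$ is one of these tasks, then the JSQ rule implies that $X_{\omega'}\geq\ell+2(r-i-1)$ on all of $\calN(k)$. In particular, $\calN(k)\setminus B_\ell(\omega)\subset D$, so there is an arc from $\sigma(k)$ to $u$. The $2^{i+1}$ selected tasks are distinct, and their image $U_{i+1}$ under $\sigma$ satisfies (i)--(iii).

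We conclude that $h\geq|D|\geq2^r>h$, which is a contradiction.
\end{proof}

We can now combine the above results.

\begin{proof}[Proof of Theorem \ref{the:matchable}]
Let $b_\ell:=E|B_\ell|$, and consider the events
\[
\calE_j:=\{\omega\text{ is regular},\ X_\omega(\sigma(j))\geq\ell+2r\},\qquad
\calE_j':=\{\omega\text{ is not regular}\}\cup\{\sigma(j)\in C_\ell(\omega)\}.
\]
By Lemma \ref{lem:closure}, they satisfy the hypothesis of Proposition \ref{prop:cost}.

Each server in $B_{\ell+2r+1}(\omega)$ received a rejected task $j$ when its overflow load was $\ell+2r$. These tasks are distinct and satisfy $X_\omega(\sigma(j))\geq\ell+2r$. Using Lemma \ref{lem:regular}, Proposition \ref{prop:cost}, the injectivity of $\sigma$ and \eqref{eq:closure}, we get
\begin{align*}
b_{\ell+2r+1}&\leq M^{-6}+\sum_{j\in J}P(\calE_j\cap\{j\text{ is rejected}\})\\
&\leq2M^{-6}+e^{-T}E|C_\ell|\leq2M^{-6}+e^{-T}(h+1)^rb_\ell.
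\end{align*}
Since $r\log(h+1)=O((\log\log M)^2)$, the coefficient of $b_\ell$ is at most $e^{-T/2}$ for large $M$. Iterating $k:=\lceil12\log M/T\rceil$ times yields
\[
b_{k(2r+1)}\leq Me^{-kT/2}+4M^{-6}\leq M^{-4}.
\]
Thus, with probability at least $1-M^{-4}$, all the overflow loads are less than
\[
k(2r+1)=O\left(\frac{\log M\log\log M}{K}\right)=O(K).
\]

By a union bound, this holds simultaneously for all $s\in\{n_*,\dots,n\}$ with probability at least $1-2M^{-3}$. By Lemma \ref{lem:warmup}, the actual length of the warm-up lies in this range with probability at least $1-M^{-3}$. The theorem follows.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

We begin with unit networks, where it suffices to split the servers into equal parts.

\begin{proof}[Proof of Theorem \ref{the:unit}]
By Lemma \ref{lem:guess}, we may assume that a power of two $\Lambda\geq\opt\geq1$ is given. If $\Lambda>m^2$, then divide the sizes by $\Lambda$ and use Lemma \ref{lem:tiny}. Otherwise, replace each server by $\Lambda$ copies. The resulting network is matchable, and Theorem \ref{the:matchable} applies with $M=m^3$.
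\end{proof}

For general networks we use Lemma \ref{lem:guess} again, and rescale so that $\opt\leq\Lambda=1$. We declare $j$ incompatible with $u$ if $p(j,u)>1$ or $p(j,u)>m\,p(j)$. There remains an assignment $\sigma$ with makespan at most $2$. Indeed, take an optimal assignment and move each task that violates the second restriction to a fastest server. The moved tasks had total size at most $m$, and now have total size at most one.

The tasks with $p(j)\leq m^{-3}$ arrive in uniform relative order, and we dispatch them separately using Lemma \ref{lem:tiny}. In the rest of this section $J$ denotes the set of the other tasks, whose finite sizes lie in $(m^{-3},1]$.

\subsection{Slots and time windows}

A \emph{group} is a pair $g=(u,i)$, where $u$ is a server and $0\leq i\leq3\log_2m$ is an integer. Task $j$ is compatible with this group if $2^{-i-1}<p(j,u)\leq2^{-i}$. If an assignment with makespan at most $2$ places $a(g)$ tasks in each group $g$, then
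\begin{equation}
\label{eq:capacity}
\sum_i2^{-i}a(u,i)\leq4\quad\text{and hence}\quad a(u,i)\leq\kappa(u,i):=2^{i+2}.
\end{equation}
We call a group \emph{coarse} if $2^i\leq\log^4m$ and \emph{fine} otherwise. For a set of groups $G$, we write $a(G)$ and $\kappa(G)$ for the corresponding sums.

Since the total number of tasks is known, the policy can draw that many independent uniform points of $[0,1]$, sort them, and use them as time stamps for the successive arrivals. The time stamps of the individual tasks are then independent and uniform. Let $\varepsilon:=1/\log m$ and $q:=\lceil\log_2(4/\varepsilon)\rceil$, and consider the windows
\[
W_0:=[0,2^{-q}]\quad\text{and}\quad W_k:=(2^{k-1-q},2^{k-q}]\quad\text{for}\quad1\leq k\leq q.
\]
Let $R_k\subset J$ be the set of tasks that arrive in $W_k$, and let $R_k'\subset J$ be the set of those that arrive earlier. If $k\geq1$, then $R_k$ and $R_k'$ have the same law.

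At the start of $W_k$, the policy computes an optimal assignment of $R_k'$, which has makespan at most $2$. Let $a_k(g)$ be the number of tasks that it places in group $g$. The policy then creates $\kappa(g)$ new slots for each coarse group and $a_k(g)+\lceil\varepsilon\kappa(g)\rceil$ new slots for each fine group. A task is compatible with a slot if it is compatible with its group.

We give weight $2^{-i}$ to the slots of group $(u,i)$. By \eqref{eq:capacity}, the slots created at one server for one window have total weight at most
\begin{equation}
\label{eq:weight}
4(1+4\log_2\log m)+4+8\varepsilon(1+3\log_2m)=O(\log\log m).
\end{equation}
In particular, each window has at most $m^5$ slots.

\subsection{Matching tasks to slots}

We need the following known inequality. If $f$ is the rank function of a finite matroid, and $R$ contains each element independently, then
\begin{equation}
\label{eq:rank}
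P\big(|f(R)-Ef(R)|\geq z\big)\leq2\exp\left(-\frac{z^2}{2Ef(R)+z}\right)\quad\text{for all}\quad z>0.
\end{equation}
This follows from the concentration inequality for self-bounding functions \cite[Theorem 6.12]{blm}. The rank is self-bounding because deleting an element of $R$ lowers it by at most one, and this happens for at most $f(R)$ elements.

\begin{proposition}
\label{prop:slots}
Fix $0\leq k\leq q$. With probability at least $1-m^{-2}$, the tasks in $R_k$ can be matched to distinct compatible slots of window $W_k$.
\end{proposition}

\begin{proof}
For $k=0$ we use $\sigma$, which fits in the coarse slots by \eqref{eq:capacity}. The number of tasks of $R_0$ that $\sigma$ places in a fine group $g$ is binomial with mean at most $\varepsilon\kappa(g)/4$. By Lemma \ref{lem:tail}, it exceeds $\varepsilon\kappa(g)$ with probability at most $\exp(-2\log^3m)$. The claim follows since there are at most $m^2$ groups.

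Suppose that $k\geq1$. For a set of fine groups $G$, let $J_G$ be the set of tasks whose compatible fine groups all lie in $G$. Let $\nu(R)$ be the size of a maximum matching from $R\subset J$ to the coarse slots, and define
\[
d_G(R):=|R\cap J_G|-\nu(R\cap J_G).
\]
This function is deterministic and nondecreasing. Consider any $Q\subset R_k$ and let $G$ be the set of fine groups compatible with some task of $Q$. Then $Q\subset J_G$, so the tasks of $Q$ are compatible with at least $\nu(Q)\geq|Q|-d_G(R_k)$ coarse slots. By Hall's theorem, it suffices to show that
\begin{equation}
\label{eq:hall}
d_G(R_k)\leq a_k(G)+\varepsilon\kappa(G)\quad\text{for all}\quad G.
\end{equation}

The assignment $\sigma$ and the optimal assignment of $R_k'$ both fit in the coarse slots, and place all the remaining tasks of $J_G$ in groups of $G$. Hence,
\[
d_G(J)\leq\kappa(G)\quad\text{and}\quad d_G(R_k')\leq a_k(G).
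\]
The first inequality proves \eqref{eq:hall} when $G$ is empty.

Now let $G$ be nonempty. The function $\nu$ is the rank of a transversal matroid on $J_G$, and the rank of $J_G\setminus R$ in the dual matroid is
\[
|J_G\setminus R|+\nu(R\cap J_G)-\nu(J_G)=d_G(J)-d_G(R)\leq\kappa(G).
\]
We apply \eqref{eq:rank} with $z=\varepsilon\kappa(G)/2$ to the sets $J_G\setminus R_k$ and $J_G\setminus R_k'$, which have the same law. Since $\kappa(G)\geq4|G|\log^4m$, we obtain
\[
P\big(d_G(R_k)>d_G(R_k')+\varepsilon\kappa(G)\big)\leq4e^{-\varepsilon^2\kappa(G)/12}\leq4e^{-|G|(\log m)^2/3}.
\]
There are at most $m^{2i}$ sets $G$ of size $i$, so these probabilities add up to less than $m^{-2}$ for large $m$. Outside the corresponding events, \eqref{eq:hall} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
In each window we start a new copy of the policy of Theorem \ref{the:matchable}, with the slots as servers and $M=m^5$. Each task is sent to the server that owns the selected slot.

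Condition on the sets $R_0,\dots,R_q$. This determines the slots, while the order within each window remains uniform. By Proposition \ref{prop:slots} and Theorem \ref{the:matchable}, every slot receives $O(\sqrt{\log m\log\log m})$ tasks, except with probability $(q+1)(m^{-2}+m^{-10})\leq1/m$. The size of a task is at most the weight of its slot. By \eqref{eq:weight}, the total load that the $q+1=O(\log\log m)$ windows place on a server is then
\[
O\left(\sqrt{\log m\log\log m}\,(\log\log m)^2\right).
\]
The tasks handled by Lemma \ref{lem:tiny} add at most $20$, except with probability $1/m$. Lemma \ref{lem:guess} completes the proof.
\end{proof}

\section{Networks given by graphs}
\label{sec:graphs}

If every task has at most two compatible servers, then the degrees are small from the outset. We can thus count the structures that cause a large overflow directly, which avoids the loss of $2r$ levels in Lemma \ref{lem:closure}.

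By Lemma \ref{lem:guess}, we may assume that an integer $c\geq\opt$ is given. Let $K:=\lceil\sqrt{\log m}\rceil$ and modify the policy of Section \ref{sec:matchable} as follows. The warm-up lasts until some server has $cK$ tasks. The preferred server of the task $j$ in position $t$ is $\sigma_{J_t}(j)$. Each server accepts its first $20cK$ offers, and the rejected tasks go to a separate copy of JSQ as before.

\begin{proof}[Proof of Theorem \ref{the:graphs}]
Call a server \emph{crowded} if it is preferred by at least $20cK$ tasks in positions after $n_*$. By Lemma \ref{lem:warmup}, the warm-up contains the first $n_*$ tasks with probability at least $1-m^{-3}$. In that case every rejected task is compatible with a crowded server.

Fix $U\subset S$ and reveal the order backwards. The task in position $t$ prefers a server of $U$ with conditional probability at most $c|U|/t$. By \eqref{eq:harmonic} and Lemma \ref{lem:tail},
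\begin{equation}
\label{eq:crowded}
P(\text{all the servers in }U\text{ are crowded})\leq e^{-8cK|U|}.
\end{equation}
If $c\geq K$, then no server is crowded with probability at least $1-m^{-7}$, and we are done. Assume from now on that $c<K$.

Let $\sigma:=\sigma_J$. For each task $j$ with two compatible servers, draw an arc from $\sigma(j)$ to the other one. This digraph is deterministic and has out-degrees at most $c$.

Suppose that some overflow load is raised to $k:=c(2K+1)$ by a task $j_k$. By the JSQ rule, $\sigma(j_k)$ was previously raised to $k-1$ by some task $j_{k-1}$. Continuing in this way, we find distinct rejected tasks $j_1,\dots,j_k$ such that $j_i$ was sent to $\sigma(j_{i+1})$. The sequence $\sigma(j_1),\dots,\sigma(j_k)$ contains at least $2K+1$ distinct servers, and at step $i$ it either stays in place or follows the arc of $j_i$. The arcs of the first $2K$ visits to new servers form a tree directed away from $\sigma(j_1)$.

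Each arc of this tree has a crowded endpoint, and each server is incident to at most $c+1$ of its arcs. Thus, the tree contains at least $2K/(c+1)\geq K/c$ crowded servers. The digraph has at most $m(4c)^{2K}$ trees of this kind, since there are $m$ roots, at most $4^{2K}$ shapes and at most $c$ choices for each arc. Each tree has $2^{2K+1}$ subsets of servers. By \eqref{eq:crowded}, some such tree contains at least $K/c$ crowded servers with probability at most
\[
2m(8c)^{2K}e^{-8K^2}\leq2me^{-4K^2}\leq2m^{-3},
\]
where we used $8c<8K\leq e^{2K}$. Therefore, the makespan is at most $cK+20cK+k\leq24cK$ with probability at least $1-3m^{-3}$. The theorem follows from Lemma \ref{lem:guess}.
\end{proof}

\appendix

\section{Proofs of various results}
\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:guess}]
For each $\Lambda$, simulate the corresponding policy on the entire input seen so far. We say that $\Lambda$ has failed once its simulation is undefined or has makespan larger than $\rho\Lambda$. All sufficiently small values fail on the first task. Let $V_t:=\sum_{j\in J_t}p(j)$. After updating the simulations with the $t$th task, assign it as in the simulation with the smallest $\Lambda\leq V_t$ that has not failed. If there is no such value, then use a fastest server.

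The tasks that follow a given $\Lambda$ add at most $\rho\Lambda$ to each load. Let $\Lambda^*$ be the power of two in $[\opt,2\,\opt)$, and suppose that $\Lambda^*$ never fails. Then no larger value is followed, and fastest servers are only used as a fallback while $V_t<\Lambda^*$. The makespan is thus at most $(2\rho+1)\Lambda^*$. In any case, it is at most $(2\rho+1)V_n\leq(2\rho+1)m\,\opt$ by \eqref{eq:volume}. Since $\Lambda^*$ fails with probability at most $2/m$, the mean makespan is at most $4(2\rho+1)\opt$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tiny}]
By \eqref{eq:volume}, the mean total size contributed by the first $\lfloor n/m^4\rfloor$ tasks is at most $m\cdot2m/m^4$. It is therefore at most one, except with probability $2/m^2$.

Reveal the order forwards and fix a server $u$. In each position $t\leq n/2$, the load that $\sigma_J$ places on $u$ has conditional mean at most $4/n$. Apply Lemma \ref{lem:tail} to these loads multiplied by $m^2$, with $z=m$, and take a union bound over the servers. Except with probability $me^{-m}$, we obtain
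\[
\opt(J_t)\leq\frac{8t}{n}+\frac1m\quad\text{for all}\quad t;
\]
the inequality is trivial for $t>n/2$.

Now reveal the order backwards. The load that the policy places on $u$ in position $t$ has conditional mean at most $\opt(J_t)/t$. On the above event, the sum of these means over $t>n/m^4$ is at most $8+(1+4\log m)/m\leq9$. Applying Lemma \ref{lem:tail} as before, these positions add at most $19$ to every load, except with a further probability of $me^{-m}$. The proof is complete because $2/m^2+2me^{-m}\leq1/m$ for large $m$.
\end{proof}

\end{document}
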